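\documentclass[12pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=1in]{geometry}

\newcommand{\Mbar}{\overline{M}}
\newcommand{\bZ}{\mathbb{Z}}
\newcommand{\bP}{\mathbb{P}}
\newcommand{\bC}{\mathbb{C}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\bk}{\mathbf{k}}
\newcommand{\bS}{\mathbf{S}}
\newcommand{\RPF}{\mathrm{RPF}}
\newcommand{\OS}{\mathrm{OS}}
\newcommand{\Cat}{\mathrm{Cat}}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\rank}{rank}
\newcommand{\defn}{\textbf}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{corollary}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\newtheorem{example}[thm]{Example}
\newtheorem{remark}[thm]{Remark}
\numberwithin{equation}{section}

\title{Projective Images of Wonderful Varieties\\ and Parking Functions}
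\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The iterated Kapranov embedding of $\Mbar_{0,n+3}$ belongs to a family of maps from wonderful varieties of hyperplane arrangements to products of projective spaces, given by reciprocals of linear forms. We compute the multidegrees of all these maps, and their analogs for all matroids. Each multidegree is the number of spheres in an explicit poset of flats. It is also the rank of a product of groups of logarithmic one-forms, for which a parking procedure selects a basis. The same formulas give the whole multigraded Hilbert polynomial. We deduce a formula for the total degree of every supersolvable arrangement. For the arrangement of all hyperplanes in $\mathbb{F}_q^{n+1}$, the double factorial of Cavalieri, Gillespie and Monin is replaced by $C_n\prod_{i=1}^n(q^i-1)$, where $C_n$ is the Catalan number.
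\end{abstract}

\section{Introduction}

The moduli space $\Mbar_{0,n+3}$ compactifies the complement of the braid arrangement, and many of its properties turn out to be statements about matroids. In this paper we show that this is so for the degrees of the Keel--Tevelev embedding \cite{KT}
$$\Mbar_{0,n+3}\hookrightarrow \bP^1\times\bP^2\times\cdots\times\bP^n.$$
Cavalieri, Gillespie and Monin \cite{CGM} proved that its multidegrees count column-restricted parking functions, and that they add up to $(2n-1)!!$, as Monin and Rana \cite{MR} had conjectured.

Consider any essential arrangement in $\bP^n$, with linear forms $\ell_e$ for $e\in E$, matroid $M$ and wonderful variety $W$. Any nonempty subsets $E_1,\ldots,E_m$ of $E$ define a morphism
\begin{equation}\label{eq:phi}
\phi:W\to\bP^{|E_1|-1}\times\cdots\times\bP^{|E_m|-1},\qquad \phi=\big([1/\ell_e]_{e\in E_1},\ldots,[1/\ell_e]_{e\in E_m}\big).
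\end{equation}
The Keel--Tevelev embedding arises from one choice of subsets for the braid arrangement (Example \ref{ex:braid}). Let $\omega_j$ be the pullback of the hyperplane class of the $j$-th factor, and $\alpha$ that of $\bP^n$. These classes make sense in the Chow ring of any matroid. Our two main results are as follows; the remaining notation is explained after the statements.

\begin{thm}\label{thm:main-1}
Let $M$ be a loopless matroid of rank $n+1$ on $E$, let $E_1,\ldots,E_m\subseteq E$ be nonempty, and let $\bk\in\bZ_{\ge0}^m$ have sum $d\le n$. Then
\begin{equation}\label{eq:main}
\int_M\alpha^{n-d}\prod_j\omega_j^{k_j}
\stackrel{\ref{thm:filters}}{=}(-1)^{d-1}\mu(P_\bk)
\stackrel{\ref{thm:wedge}}{=}|\RPF(M,\bk)|
\stackrel{\ref{thm:basis}}{=}\rank\big(V_1^{k_1}\cdots V_m^{k_m}\big).
\end{equation}
If $M$ comes from an arrangement and $d=n$, this number is the multidegree $\deg_\bk(\phi)$. Moreover, for an arrangement and any $\mathbf a\in\bZ^m$,
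\begin{equation}\label{eq:hilb}
\chi\big(W,\phi^*\cO(\mathbf a)\big)=\sum_{|\bk|\le n}\rank\big(V_1^{k_1}\cdots V_m^{k_m}\big)\prod_j\binom{a_j}{k_j}.
\end{equation}
\end{thm}

\begin{thm}\label{thm:main-2}
Let $M$ be a simple supersolvable matroid with modular chain $Y_0\subset\cdots\subset Y_n=E$, and take $E_j=Y_j\smallsetminus Y_{j-1}$ for $1\le j\le n$. Then the total degree is
\begin{equation}\label{eq:total}
\sum_{|\bk|=n}\int_M\prod_j\omega_j^{k_j}=\sum_{D\subseteq[n]}(-1)^{n-|D|}\,\Cat(D)\,h_D(M).
\end{equation}
In particular it does not depend on the modular chain. For the arrangement of all hyperplanes in $\mathbb F_q^{n+1}$ it equals $C_n\prod_{i=1}^n(q^i-1)$.
\end{thm}

In Theorem \ref{thm:main-1}, $\mu(P_\bk)$ is the M\"obius number of the poset
$$P_\bk=\Big\{\text{nonempty flats }F:\ \sum_{j:\,E_j\cap F\ne\emptyset}k_j\ge\rk F\Big\}.$$
We show that $P_\bk$ is homotopy equivalent to a wedge of spheres. The spheres are indexed by the set $\RPF(M,\bk)$ of \emph{restricted parking flags}, defined by letting $d$ cars park along a flag of flats. The group $V_j$ is spanned by the differences $e-f$, for $e,f\in E_j$, in the Orlik--Solomon algebra. For a complex arrangement these are the classes of the forms $\frac1{2\pi i}d\log(\ell_e/\ell_f)$. The restricted parking flags index an explicit basis of the product $V_1^{k_1}\cdots V_m^{k_m}$. Thus the numbers of \cite{CGM} are ranks of natural subgroups of $H^n(M_{0,n+3};\bZ)$.

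In Theorem \ref{thm:main-2}, $h_D(M)$ is the flag $h$-vector of the lattice of flats. The weight $\Cat(D)$ is the product of the Catalan numbers $C_{|R|}$ over the maximal runs $R$ of consecutive integers in $D$ and in $[n]\smallsetminus D$.

On $\Mbar_{0,n+3}$, the multidegrees of \cite{CGM} have since been described by lazy tournaments and slide rules \cite{GGL1,GGL2}. Arbitrary products of pulled back $\psi$ classes, whose degrees are called \emph{Kapranov degrees}, can be computed by the recursion of Brakensiek, Eur, Larson and Li \cite{BELL} or by the tropical algorithm of \cite{GLRS}. One family of them is given by chromatic polynomials \cite{RS}. Our parking flags obey a recursion of the same kind as in \cite{BELL,GGL2}. To our knowledge, the M\"obius and Orlik--Solomon descriptions are new even for the embedding of \cite{CGM}. We obtain a single M\"obius number for every Kapranov degree whose marking sets share a point (Corollary \ref{cor:kap}). For the other Kapranov degrees we obtain only a signed sum, and the rank formula fails (Remark \ref{rem:general}).

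For general matroids, the case $E_j=E$ recovers the formula of Huh and Katz \cite{HK}. The maps $[\ell_e]_{e\in E_j}$, without reciprocals, have multidegrees $0$ or $1$, given by the dragon Hall--Rado formula \cite{BES}. Closely related intersection numbers for pairs of matroids are studied by degeneration in \cite{BF} and by a tropical recursion in \cite{CDG}. The principle behind \eqref{eq:hilb}, that Euler characteristics on $W$ are intersection numbers against powers of $\alpha$, is due to \cite{BEST,LLPP}; we prove directly the case that we use. A $K$-theoretic version of Kapranov degrees is asked for in \cite{BELL}, and other cases are treated in \cite{LLPP,Li}.

Section \ref{sec:bg} collects background, and Section \ref{sec:maps} constructs $\phi$. Section \ref{sec:om} proves the M\"obius formula for a larger family of divisor classes. Section \ref{sec:pf} introduces parking flags, completes the proofs of both theorems, and gives a product formula in the case of $\Mbar_{0,n+3}$.

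\section{Background}\label{sec:bg}

All matroids are loopless, but parallel elements are allowed. Unless stated otherwise, $M$ has rank $n+1$ and ground set $E$. For a flat $F$, we identify the flats of $M|F$ and of $M/F$ with the flats of $M$ below and above $F$.

\subsection{Geometry}

\subsubsection{Chow rings of matroids and wonderful varieties}

The \defn{Chow ring} $A^*(M)$ has a generator $x_F$ for each nonempty flat $F$. The relations are $x_Fx_G=0$ for incomparable $F,G$, and $\sum_{F\ni e}x_F=0$ for $e\in E$ \cite{FY}. Put $\alpha=-x_E$. The degree map $\int_M$ vanishes outside degree $n$ and satisfies $\int_M\alpha^n=1$.

For a flat $F\ne\emptyset,E$ there is a ring homomorphism $\rho_F:A^*(M)\to A^*(M|F)\otimes A^*(M/F)$ such that
\begin{equation}\label{eq:proj}
\int_Mx_F\,y=\Big(\int_{M|F}\otimes\int_{M/F}\Big)\rho_F(y);
\end{equation}
see \cite[Section 2]{BHMPW}. It sends $x_G$ to $x_G\otimes1$ if $G\subsetneq F$, to $1\otimes x_G$ if $G\supsetneq F$, and to $0$ if $G$ and $F$ are incomparable, while
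\begin{equation}\label{eq:self}
\rho_F(x_F)=x_F\otimes1-\sum_{G\supsetneq F}1\otimes x_G.
\end{equation}

Suppose that $M$ is realized by linear forms $\ell_e$ on $\bP^n$, over a field which we extend to be algebraically closed. The \defn{wonderful variety} $W=W_M$ is obtained by blowing up the strict transforms of all nonempty intersections of hyperplanes, in order of increasing dimension. We use the following facts from \cite{DP,FY}. The Chow ring of $W$ is $A^*(M)$, with $\alpha$ the hyperplane class. For $F\ne E$, the class $x_F$ is that of a divisor $\delta_F\cong W_{M|F}\times W_{M/F}$, and $\rho_F$ is restriction to it. The flats whose divisors pass through a given point form a chain. The section $\ell_e$ of $\cO(\alpha)$ has divisor $\sum_{e\in F\ne E}\delta_F$.

\subsubsection{Multidegrees}

Let $\phi$ be a morphism from $W$ to a product of projective spaces, with hyperplane classes $H_j$. For $|\bk|=n$, its \defn{multidegree} of index $\bk$ is $\deg_\bk(\phi)=\int\phi_*[W]\prod H_j^{k_j}$. If $\phi$ is birational onto its image, these are the multidegrees of $\phi(W)$. Their sum, the \defn{total degree}, is then the degree of the projectivized affine cone over $\phi(W)$ \cite{vdW}.

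\subsection{Combinatorics}

\subsubsection{Posets of flats}

We identify a finite poset $P$ with its order complex. Its \defn{M\"obius number} is $\mu(P)=\sum_c(-1)^{|c|-1}$, summed over all chains $c$ including the empty one. This is the reduced Euler characteristic, and by Hall's theorem it is $\mu(\hat0,\hat1)$ in $P\cup\{\hat0,\hat1\}$. The empty poset counts as one sphere of dimension $-1$.

For $A\subseteq[n]$, let $f_A$ be the number of chains of flats whose set of ranks is $A$. The \defn{flag $h$-vector} is $h_D(M)=\sum_{A\subseteq D}(-1)^{|D|-|A|}f_A$.

For $0\le d\le n$, a \defn{$d$-flag} $\cF$ is a chain of flats $F_1\subset\cdots\subset F_d$ with $\rk F_j=j$. We always put $F_0=\emptyset$ and $F_{d+1}=E$.

\subsubsection{The Orlik--Solomon algebra}

The algebra $\OS(M)$ is the exterior algebra of $\bZ^E$ modulo the boundaries of circuits. For a complex arrangement, the subalgebra generated by the differences $e-f$ is the integral cohomology ring of the complement in $\bP^n$. There is an injective homomorphism $z$ from $\OS^d(M)$ to the free abelian group on $d$-flags (\cite[Section 3]{OS}, \cite[Section 7.10]{Bj}). It kills dependent monomials and sends an independent monomial $e_1\cdots e_d$ to
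$$\sum_{\sigma}\operatorname{sgn}(\sigma)\,\big(\operatorname{cl}(e_{\sigma(1)})\subset\operatorname{cl}(e_{\sigma(1)},e_{\sigma(2)})\subset\cdots\subset\operatorname{cl}(e_{\sigma(1)},\ldots,e_{\sigma(d)})\big).$$
For $v\in\bZ^E$ write $v(F)=\sum_{e\in F}v_e$. Then
\begin{equation}\label{eq:det}
z(v_1\cdots v_d)=\sum_{\cF}\det\big(v_i(F_j)\big)_{1\le i,j\le d}\ \cF.
\end{equation}
Indeed, both sides are multilinear, and for $v_i=e_i$ one sees the equality by subtracting from each column the preceding one.

A flat $Y$ is \defn{modular} if $\rk(F\cap Y)+\rk(F\vee Y)=\rk F+\rk Y$ for all flats $F$. A simple matroid is \defn{supersolvable} if it has a \defn{modular chain}, that is, modular flats $Y_0\subset\cdots\subset Y_n$ with $\rk Y_j=j+1$. In that case the monomials $e_1\cdots e_n$ with $e_j\in Y_j\smallsetminus Y_{j-1}$ belong to a no-broken-circuit basis of $\OS(M)$ \cite{BZ}, so they are linearly independent.

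\subsubsection{Parking functions}

Cars $1,\ldots,d$ arrive in this order at a street with spots $1,\ldots,d+1$. Car $i$ has a preference $p(i)$ and takes the first vacant spot that is at least $p(i)$. We call $p$ a \defn{parking function} if the cars fill the spots $1,\ldots,d$. This holds exactly when, for each $j\le d$, at least $j$ cars prefer a spot $\le j$ \cite{KW}. We then write $q(i)$ for the spot taken by car $i$, and $q^+(i)$ for the first later spot that is vacant at the moment car $i$ parks. The latter exists because spot $d+1$ stays vacant.

\section{Maps of wonderful varieties to products of projective spaces}\label{sec:maps}

In this section we identify the divisor classes that define $\phi$.

\begin{defi}
A \defn{filter} is a nonempty set $U$ of nonempty flats that is closed under passing to larger flats. Its class is $\gamma_U=\sum_{F\in U}x_F$. For a nonempty $S\subseteq E$, the \defn{omega class} $\omega_S$ is the class of the filter of flats meeting $S$. We abbreviate $\omega_j=\omega_{E_j}$.
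\end{defi}

\begin{lemma}\label{lem:bpf}
For nonempty $S\subseteq E$, the rational maps $[1/\ell_e]_{e\in S}$ and $[\ell_e]_{e\in S}$ are morphisms on $W$. They pull the hyperplane class back to $\omega_S$ and to $-\gamma_{\{F:\,F\supseteq S\}}$ respectively.
\end{lemma}

\begin{proof}
We have $\omega_S=-\alpha+\sum\delta_F$, summed over the proper flats meeting $S$. So for $e\in S$, the reciprocal $1/\ell_e$ is a section of $\cO(\omega_S)$, vanishing exactly on those $\delta_F$ for which $F$ meets $S$ and $e\notin F$. Given a point of $W$, take the smallest flat in its chain that meets $S$, or take $E$ if there is none. For $e\in S$ in that flat, $1/\ell_e$ does not vanish at the point.

Similarly, $\ell_e$ is a section of $\cO(-\gamma_{\{F:\,F\supseteq S\}})$, vanishing on those $\delta_F$ with $e\in F\not\supseteq S$. Here we choose $e\in S$ outside the largest flat of the chain that does not contain $S$, if there is such a flat.
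\end{proof}

\begin{prop}\label{prop:deg}
The map \eqref{eq:phi} is a morphism, and $\deg_\bk(\phi)=\int_M\prod_j\omega_j^{k_j}$ for $|\bk|=n$. If one of these numbers is nonzero, then $\phi$ is birational onto its image.
\end{prop}

\begin{proof}
The first sentence follows from Lemma \ref{lem:bpf} and the projection formula. If some multidegree is nonzero, $\phi$ is generically finite. On the arrangement complement, the fiber through $x$ is cut out by the equations $\ell_e(y)\ell_f(x)=\ell_f(y)\ell_e(x)$, for $e,f$ in a common $E_j$. These are linear in $y$, so a general fiber is one reduced point.
\end{proof}

\begin{example}\label{ex:braid}
Work over $\bC$, label the marked points of $\Mbar_{0,n+3}$ by $\infty,1,\ldots,n+2$, and place the first of them at infinity. Then $M_{0,n+3}$ is the complement of the braid arrangement $\ell_{ij}=p_j-p_i$. Its flats are the set partitions of $[n+2]$, and the rank of a partition is the number of elements that are not minimal in their blocks.

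For a set $T$ of at least three markings and $i\in T$, let $X_{T,i}$ be the pullback of $\psi_i$ from $\Mbar_{0,T}$. Suppose $\infty\in T$. The corresponding Kapranov map is $[1/(p_i-p_j)]_{j\in T\smallsetminus\{i,\infty\}}$ if $i\ne\infty$. If $i=\infty$, it is given by the differences $p_j-p_l$ with $j,l\in T\smallsetminus\{\infty\}$; see \cite[Section 2]{GGL3}.

The Keel--Tevelev embedding is therefore \eqref{eq:phi} for $E_j=\{\{i,j+2\}:i<j+2\}$, $1\le j\le n$. Thus $\phi$ is a birational morphism from $W$ onto $\Mbar_{0,n+3}$, and the $\omega_j$ are the omega classes of \cite{CGM}, with indices lowered by three. By Lemma \ref{lem:bpf}, each $X_{T,i}$ with $\infty\in T$ pulls back to a class $\pm\gamma_U$, and $\psi_\infty$ pulls back to $\alpha$.
\end{example}

\section{Intersections of $\omega$ classes and M\"obius numbers}\label{sec:om}

We compute products of arbitrary filter classes. This generality allows us to change a class one flat at a time.

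\begin{lemma}\label{lem:restrict}
Let $U$ be a filter and $F\ne\emptyset,E$ a flat. Then
$$\rho_F(\gamma_U)=\begin{cases}\gamma_{\{G\in U:\,G\subseteq F\}}\otimes1&\text{if }F\in U,\\ 1\otimes\gamma_{\{G\in U:\,G\supsetneq F\}}&\text{if }F\notin U.\end{cases}$$
\end{lemma}

\begin{proof}
If $F\in U$, then $U$ contains every $G\supsetneq F$, and these terms cancel the sum in \eqref{eq:self}. If $F\notin U$, then $U$ contains no flat below $F$.
\end{proof}

\begin{thm}\label{thm:filters}
Let $U_1,\ldots,U_d$ be filters, with $0\le d\le n$. Let $P$ be the poset of nonempty flats $F$ that lie in $U_i$ for at least $\rk F$ indices $i$. Then
$$\int_M\alpha^{n-d}\gamma_{U_1}\cdots\gamma_{U_d}=(-1)^{d-1}\mu(P).$$
For an arrangement, this number also equals $\chi\big(W,\prod_i([\cO(\gamma_{U_i})]-1)\big)$.
\end{thm}

\begin{proof}
We use induction on $\sum|U_i|$, for all matroids at once. If every $U_i$ is $\{E\}$, then $\gamma_{U_i}=-\alpha$ and $P$ is empty, so both sides are $(-1)^d$.

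Otherwise, choose a minimal element $F\ne E$ of $\bigcup U_i$. Let $r=\rk F$ and $J=\{i:F\in U_i\}$, and renumber so that $d\in J$. Then $U_d\smallsetminus\{F\}$ is a filter. We show that each quantity drops by the same amount when it replaces $U_d$.

By Lemma \ref{lem:restrict} and the minimality of $F$, we have $\rho_F(\gamma_{U_i})=-\alpha\otimes1$ for $i\in J$. For $i\notin J$ we have $\rho_F(\gamma_{U_i})=1\otimes\gamma_{U_i''}$, where $U_i''=\{G\in U_i:G\supsetneq F\}$. By \eqref{eq:proj}, the integral drops by
$$\int_Mx_F\,\alpha^{n-d}\prod_{i<d}\gamma_{U_i}=\int_{M|F}(-\alpha)^{|J|-1}\cdot\int_{M/F}\alpha^{n-d}\prod_{i\notin J}\gamma_{U_i''}.$$
If $|J|\ne r$, the first factor is zero, and $P$ does not change.

Suppose $|J|=r$. The poset attached to the $d-r$ filters $U_i''$ of $M/F$ is $P_{>F}$. By induction the drop is
$$(-1)^{r-1}(-1)^{d-r-1}\mu(P_{>F})=(-1)^d\mu(P_{>F}).$$
Meanwhile $P$ loses the single element $F$, which is minimal in $P$. The chains through $F$ contribute $-\mu(P_{>F})$ to $\mu(P)$. So $(-1)^{d-1}\mu(P)$ also drops by $(-1)^d\mu(P_{>F})$.

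Now consider the Euler characteristic. Blowing up smooth centers preserves Euler characteristics of line bundles, so polynomials in $[\cO(-\alpha)]$ may be evaluated on projective space. There $1-[\cO(-1)]$ is the class of a hyperplane. The base case therefore gives $(-1)^d\chi(\bP^{n-d},\cO)=(-1)^d$. In the inductive step, $[\cO(\gamma_{U_d})]$ drops by $[\cO_{\delta_F}(\gamma_{U_d})]$. By the K\"unneth formula, the Euler characteristic drops by
$$\chi\Big(\bP^{r-1},[\cO(-1)]\big([\cO(-1)]-1\big)^{|J|-1}\Big)\cdot\chi\Big(W_{M/F},\prod_{i\notin J}\big([\cO(\gamma_{U_i''})]-1\big)\Big).$$
The first factor is $(-1)^{|J|-1}\chi(\bP^{r-|J|},\cO(-1))$, read as zero if $|J|>r$. It equals $(-1)^{r-1}$ if $|J|=r$ and vanishes otherwise. By induction the drop is the same as before.
\end{proof}

Taking $k_j$ copies of the filter of flats meeting $E_j$ gives the first equality of \eqref{eq:main}. For the Boolean matroid and filters of the form $\{F:\rk F\ge a\}$, the theorem is closely related to Postnikov's formula for the divided symmetrization of a monomial \cite{Po}.

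In the setting of Example \ref{ex:braid}, put $k_0=0$. Then $P_\bk$ consists of the set partitions of $[n+2]$ of positive rank such that $\sum(k_j-1)\ge0$, the sum being over those $j$ for which $j+2$ is not minimal in its block.

More generally, let $\infty\in T$. For $i\ne\infty$, say that $(T,i)$ \defn{hits} a set partition if the block of $i$ contains another element of $T$. Say that $(T,\infty)$ hits it if $T\smallsetminus\{\infty\}$ lies in one block.

\begin{corollary}\label{cor:kap}
Suppose $T_1,\ldots,T_n$ all contain the marking $\infty$. Let $P$ be the poset of set partitions $F$ of $[n+2]$, of positive rank, that are hit by at least $\rk F$ of the pairs $(T_j,i_j)$. Then
$$\int_{\Mbar_{0,n+3}}X_{T_1,i_1}\cdots X_{T_n,i_n}=|\mu(P)|.$$
\end{corollary}

\begin{proof}
By Example \ref{ex:braid} and Theorem \ref{thm:filters}, the two sides agree up to sign. The left side is nonnegative because the classes are base point free.
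\end{proof}

\begin{remark}\label{rem:general}
Let $\infty\notin T$. On $\Mbar_{0,T\cup\infty}$, the class $\psi_i$ exceeds its pullback under forgetting $\infty$ by the boundary divisor where $i$ and $\infty$ collide. The same holds with $i$ and $\infty$ exchanged. Hence
$$X_{T,i}=X_{T\cup\infty,\,i}-X_{T\cup\infty,\,\infty}+X_{(T\smallsetminus i)\cup\infty,\,\infty},$$
and every Kapranov degree is a signed sum of at most $3^n$ M\"obius numbers.

The rank formula in \eqref{eq:main} does not extend to this generality. On $\Mbar_{0,6}$, fixing the cross-ratios of $1234$ and $1256$ leaves the curves $(\infty,0,1,\lambda,t,\nu t)$. On these the cross-ratio of $3456$ has degree $2$ in $t$, so the Kapranov degree is $2$. But each map to $\bP^1$ contributes a single form, $d\log$ of its coordinate, and the product of three such forms spans a group of rank at most $1$.
\end{remark}

\section{Parking functions and M\"obius numbers}\label{sec:pf}

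Fix a total order on $E$ and a list $\bS=(S_1,\ldots,S_d)$ of nonempty subsets of $E$, with $d\le n$. For a flat $F$, put $J(F)=\{i:S_i\cap F\ne\emptyset\}$, and let
$$P(M,\bS)=\{\text{nonempty flats }F:\ |J(F)|\ge\rk F\}.$$

\begin{defi}
Given a $d$-flag $\cF$, let car $i$ prefer the first spot $j$ such that $F_j$ meets $S_i$. We call $\cF$ a \defn{parking flag} if these preferences form a parking function. In that case put
$$a_i=\min\big(S_i\cap F_{q(i)}\big),\qquad b_i=\min\big(S_i\cap F_{q^+(i)}\big).$$
A parking flag is \defn{restricted} if $a_i\ne b_i$ for every $i$. We write $\RPF(M,\bS)$ for the set of restricted parking flags.
\end{defi}

If $\bS$ lists $k_1$ copies of $E_1$, then $k_2$ copies of $E_2$, and so on, then $P(M,\bS)=P_\bk$, and we write $\RPF(M,\bk)$ for $\RPF(M,\bS)$.

\begin{example}
For $\Mbar_{0,5}$ we have $E_1=\{13<23\}$ and $E_2=\{14<24<34\}$. Write a partition by its nonsingleton block. For $\bk=(1,1)$ the restricted parking flags are $24\subset234$ and $34\subset234$. In both, car $1$ parks in spot $2$ and car $2$ parks in spot $1$. For $\bk=(0,2)$ the only one is $34\subset234$. The multidegrees are thus $2$ and $1$.
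\end{example}

Suppose $d\ge1$, and let $s=\min S_d$. Call a flat $F$ a \defn{pivot} if
$$d\in J(F),\qquad s\notin F,\qquad |J(F)|=\rk F.$$
A pivot of rank $r$ determines a list $\bS'=(S_i\cap F)_{i\in J(F)\smallsetminus\{d\}}$ of $r-1$ sets in $M|F$. It also determines a list $\bS''=(S_i)_{i\notin J(F)}$ of $d-r$ sets in $M/F$.

\begin{lemma}\label{lem:split}
Cutting a flag at $F=F_{q(d)}$ defines a bijection
$$\RPF(M,\bS)\longrightarrow\bigsqcup_{F\text{ a pivot}}\RPF(M|F,\bS')\times\RPF(M/F,\bS'').$$
It preserves $a_i$ and $b_i$ for $i<d$. Moreover $a_d\in F$ and $b_d=s$.
\end{lemma}

\begin{proof}
Let $\cF$ be a $d$-flag and $F=F_r$, with $1\le r\le d$. The cars that prefer a spot $\le r$ are those in $J(F)$.

Suppose $\cF$ is a parking flag with $q(d)=r$. Spot $r$ is vacant until the last car arrives, so no earlier car drives past it. Hence $d\in J(F)$, the cars in $J(F)\smallsetminus\{d\}$ fill the spots $1,\ldots,r-1$, and the cars outside $J(F)$ fill the spots $r+1,\ldots,d$. So $|J(F)|=r$, and the parts of $\cF$ below and above $F$ are parking flags for $\bS'$ and $\bS''$. Conversely, under these conditions the first $d-1$ cars leave exactly spot $r$ vacant among $1,\ldots,d$, and car $d$ takes it.

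The two groups of earlier cars do not interact. For the first group, spot $r$ and the flat $F$ serve as the final vacant spot and the ground set of $M|F$. So $a_i$ and $b_i$ are unchanged for $i<d$. Finally $q^+(d)=d+1$, so $b_d=s$, and $a_d\ne b_d$ exactly when $s\notin F$.
\end{proof}

The same splitting holds topologically. The argument is modeled on the homotopy complementation formula of Bj\"orner and Walker \cite{BW}.

\begin{thm}\label{thm:wedge}
The poset $P=P(M,\bS)$ is homotopy equivalent to a wedge of $|\RPF(M,\bS)|$ spheres of dimension $d-1$.
\end{thm}

\begin{proof}
We use induction on $d$. For $d=0$, the poset is empty and there is one flag. Let $d\ge1$, and let $Q$ be obtained from $P$ by deleting all pivots.

We claim that $Q$ is contractible. It contains $\bar s=\operatorname{cl}(s)$. Let $F\in Q$ with $s\notin F$. As $F$ is not a pivot, either $|J(F)|>\rk F$ or $d\notin J(F)$. In both cases $|J(F\vee\bar s)|\ge\rk F+1=\rk(F\vee\bar s)$. So $F\vee\bar s$ lies in $P$, and it lies in $Q$ because it contains $s$. Thus $F\mapsto F\vee\bar s$ is an order-preserving map $Q\to Q$, and the relations $F\subseteq F\vee\bar s\supseteq\bar s$ contract $Q$ to a point.

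Now put the pivots back one at a time, in order of decreasing rank. Consider the step at which a pivot $F$ of rank $r$ is added. The elements above $F$ that are present form $P_{>F}=P(M/F,\bS'')$. Those below $F$ form $Q_{<F}$. A nonempty flat $G\subsetneq F$ avoids $s$, so it lies in $Q$ exactly when $|J(G)\smallsetminus\{d\}|\ge\rk G$. This inequality fails for $F$ itself, and hence $Q_{<F}=P(M|F,\bS')$.

This step therefore attaches a cone over the join
$$L=P(M|F,\bS')*P(M/F,\bS'').$$
By induction, $L$ is homotopy equivalent to a wedge of $|\RPF(M|F,\bS')|\cdot|\RPF(M/F,\bS'')|$ spheres of dimension $d-2$. The space built so far is a wedge of $(d-1)$-spheres up to homotopy, so the inclusion of $L$ is null-homotopic. Attaching the cone thus adds the suspension of $L$ as a wedge summand. (For $d=1$, the join is empty and we add an isolated point.) Lemma \ref{lem:split} completes the count.
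\end{proof}

This proves the second equality of \eqref{eq:main}.

\subsection{A basis of logarithmic forms}

Let $V_S\subseteq\OS^1(M)$ be spanned by the differences of elements of $S$, and put $V_\bS=V_{S_1}\cdots V_{S_d}\subseteq\OS^d(M)$. To a restricted parking flag $\cF$ we attach the element
$$m_\cF=(a_1-b_1)\cdots(a_d-b_d)\in V_\bS.$$
Since $P(M,\bS)$ has dimension at most $d-1$, its reduced homology $\widetilde H_{d-1}(P(M,\bS))$ is a subgroup of the free abelian group on $d$-flags.

\begin{lemma}\label{lem:cycle}
The map $z$ sends $V_\bS$ into $\widetilde H_{d-1}(P(M,\bS))$.
\end{lemma}

\begin{proof}
Let $v_i\in\bZ^E$ be supported on $S_i$, with $v_i(E)=0$, and apply \eqref{eq:det}. The first $j$ columns of the matrix $(v_i(F_l))_{i,l}$ are supported on the rows $J(F_j)$. So the determinant vanishes unless $|J(F_j)|\ge j$ for all $j$. Hence $z(v_1\cdots v_d)$ is a chain in $P(M,\bS)$.

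To see that it is a cycle, fix all flats of a flag except $F_j$. As $F_j$ runs over its $t$ possible values, the sets $F_j\smallsetminus F_{j-1}$ partition $F_{j+1}\smallsetminus F_{j-1}$. Therefore
$$\sum_{F_j}v_i(F_j)=(t-1)\,v_i(F_{j-1})+v_i(F_{j+1}).$$
Since $v_i(F_0)=v_i(F_{d+1})=0$, the sum of the $j$-th columns is a combination of the other columns. So the determinants add up to zero.
\end{proof}

\begin{lemma}\label{lem:triangular}
For $\cF,\cG\in\RPF(M,\bS)$, let $R(\cF,\cG)$ be the coefficient of $\cG$ in $z(m_\cF)$. The square matrix $R$ is invertible over $\bZ$.
\end{lemma}

\begin{proof}
We use induction on $d$, the case $d=0$ being trivial. Let $v_i=a_i-b_i$ be the factors of $m_\cF$, so that $R(\cF,\cG)=\det(v_i(G_j))$. Let $F$ and $G$ be the pivots at which $\cF$ and $\cG$ are cut in Lemma \ref{lem:split}, and let $r$ and $g$ be their ranks. By that lemma, $v_i$ is supported on $F$ for $i\in J(F)\smallsetminus\{d\}$, and $v_d$ is supported on $F\cup\{s\}$.

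\textbf{Claim.} If $R(\cF,\cG)\ne0$, then $F\subseteq G$.

The rows outside $J(G)$ vanish in the first $g$ columns, and $|J(G)|=g$. So the matrix is block triangular, and both diagonal blocks are nonsingular. Suppose that $h=\rk(F\cap G)$ is less than $r$.

For $i\in J(F)\cap J(G)$ and $j\le g$, we have $v_i(G_j)=v_i(G_j\cap F)$; for $i=d$ this uses $s\notin G$. The flats $G_j\cap F$ with $j\le g$ take at most $h$ nonempty values. These rows are independent in the first block, so $|J(F)\cap J(G)|\le h$.

For $i\in J(F)\smallsetminus J(G)$ we have $i\ne d$, so $v_i(G_j)=v_i(G_j\cap F)$ for every $j$. This entry vanishes when $G_j\cap F$ equals $G\cap F$ or $F$. For $j>g$, the flats $G_j\cap F$ take at most $r-h-1$ other values. These rows are independent in the second block, so $|J(F)\smallsetminus J(G)|\le r-h-1$.

Adding the two bounds gives $|J(F)|\le r-1$. This is impossible for a pivot, and the claim follows.

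By the claim, $R$ is block triangular when flags are grouped by pivot. Consider a diagonal block, so that $F=G$. Column $r$ of $(v_i(G_j))$ has a single nonzero entry, namely $v_d(F)=1$. The rows in $J(F)\smallsetminus\{d\}$ vanish to the right of this column, and the rows outside $J(F)$ vanish to its left. The determinant is thus the product of the corresponding determinants for $(M|F,\bS')$ and $(M/F,\bS'')$, with a sign depending only on $F$. So this block of $R$ is, up to sign, the tensor product of the matrices for the two minors. It is invertible by induction.
\end{proof}

\begin{thm}\label{thm:basis}
The elements $m_\cF$, for $\cF\in\RPF(M,\bS)$, form a $\bZ$-basis of $V_\bS$. The map $z$ is an isomorphism from $V_\bS$ onto $\widetilde H_{d-1}(P(M,\bS))$.
\end{thm}

\begin{proof}
Consider the maps
$$\bZ^{\RPF(M,\bS)}\longrightarrow V_\bS\stackrel{z}{\longrightarrow}\widetilde H_{d-1}(P(M,\bS))\longrightarrow\bZ^{\RPF(M,\bS)}.$$
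The first sends $\cF$ to $m_\cF$, and the last records the coefficients of the restricted parking flags. By Lemma \ref{lem:triangular} the composite is an isomorphism. So the last map is surjective. By Theorem \ref{thm:wedge} its source and target are free of the same rank, so it is an isomorphism. It follows that the injection $z$ is surjective, and then the first map is an isomorphism too.
\end{proof}

Together with Proposition \ref{prop:deg}, this proves all of Theorem \ref{thm:main-1} except \eqref{eq:hilb}. For that, expand
$$[\cO(\omega_j)]^{a_j}=\sum_{k\ge0}\binom{a_j}{k}\big([\cO(\omega_j)]-1\big)^k.$$
A product of more than $n$ classes of rank zero vanishes in the Grothendieck ring of the smooth projective $n$-fold $W$. The remaining terms are evaluated by Theorem \ref{thm:filters} and \eqref{eq:main}.

\subsection{Counting by Catalan numbers}

We now prove Theorem \ref{thm:main-2}. It is convenient to add the one-element block $E_0=Y_0$, whose class $\omega_0$ is zero by the linear relations in $A^*(M)$. In this subsection $\bk=(k_0,\ldots,k_n)$ is a weak composition of $n$. Put
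$$D(\bk)=\{a\in[n]:k_0+\cdots+k_{a-1}\ge a\},\qquad u(\bk)=\sum_{A\subseteq D(\bk)}(-1)^{n-|A|}f_A,$$
so that $u(\bk)=(-1)^{n-|D(\bk)|}h_{D(\bk)}(M)$.

\begin{prop}\label{prop:sym}
Let $M$ be as in Theorem \ref{thm:main-2}, and let $g=\sum g_\bk t^\bk$ be a homogeneous symmetric polynomial of degree $n$ in $t_0,\ldots,t_n$. Then
$$\int_Mg(\omega_0,\ldots,\omega_n)=\sum_\bk g_\bk\,u(\bk).$$
\end{prop}

\begin{proof}
Put $Y_{-1}=\emptyset$. For a flat $F$, modularity gives $\rk(F\cap Y_j)=\rk F+j+1-\rk(F\vee Y_j)$. So $\rk(F\cap Y_j)-\rk(F\cap Y_{j-1})$ is at most $1$, and it is positive exactly when $F$ meets $E_j$. Hence a flat of rank $a$ meets exactly $a$ of the blocks $E_0,\ldots,E_n$.

By Theorem \ref{thm:filters},
$$\int_Mg(\omega_0,\ldots,\omega_n)=\sum_c(-1)^{n-|c|}\sum_{\bk:\,c\subseteq P_\bk}g_\bk,$$
where $c$ runs over the chains of nonempty proper flats. Let $c$ have rank set $A$. The sets of blocks met by its flats are nested and have sizes $a\in A$. Some permutation of $\{0,\ldots,n\}$ carries them to initial segments. Since $g$ is symmetric, the inner sum equals $\sum_{\bk:\,A\subseteq D(\bk)}g_\bk$. There are $f_A$ chains with rank set $A$, and the formula follows.
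\end{proof}

\begin{lemma}\label{lem:runs}
For $D\subseteq[n]$, the number of $\bk$ with $D(\bk)=D$ is $\Cat(D)$.
\end{lemma}

\begin{proof}
Put $y_a=k_0+\cdots+k_{a-1}-a$. We are counting integer sequences with $y_0=0$, $y_{n+1}=-1$ and $y_{a+1}\ge y_a-1$, such that for $a\in[n]$ we have $y_a\ge0$ exactly when $a\in D$. A run of $D$ is followed by a negative term, so it ends with $0$. A run of $[n]\smallsetminus D$ is preceded by a nonnegative term, so it begins with $-1$. Given this, the inequalities between different runs and at the two ends hold automatically.

On a run of $D$, read the sequence backwards. On a run of the complement, replace $y$ by $-1-y$. In both cases we obtain an arbitrary sequence $w_1,\ldots,w_l$ with $w_1=0$ and $0\le w_{i+1}\le w_i+1$. These are the area sequences of Dyck paths, and there are $C_l$ of them.
\end{proof}

Taking all $g_\bk=1$ in Proposition \ref{prop:sym} and applying Lemma \ref{lem:runs} gives \eqref{eq:total}. Also, the independence of the monomials $e_1\cdots e_n$ recalled in Section \ref{sec:bg} shows that $V_1\otimes\cdots\otimes V_n$ injects into $\OS^n(M)$. Hence
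\begin{equation}\label{eq:ones}
\int_M\omega_1\cdots\omega_n=\prod_{j=1}^n(|E_j|-1).
\end{equation}
For an arrangement with $|E_j|\ge2$ for all $j\ge1$, Proposition \ref{prop:deg} therefore shows that \eqref{eq:total} is the degree of the projectivized cone over $\phi(W)$.

\begin{example}
The blocks of Example \ref{ex:braid} come from a modular chain. For $\Mbar_{0,6}$ we have
$$\begin{array}{c|cccccccc}
D&\emptyset&1&2&3&12&13&23&123\\\hline
h_D&1&9&24&14&26&46&36&24\\
\Cat(D)&5&2&1&2&2&1&2&5
\end{array}$$
and \eqref{eq:total} reads $-5+18+24+28-52-46-72+120=15=5!!$.
\end{example}

Over a finite field, the sum collapses by a version of the cycle lemma.

\begin{prop}\label{prop:PG}
Let $M$ be the matroid of all hyperplanes in $\mathbb F_q^{n+1}$. For $g$ as in Proposition \ref{prop:sym},
$$\int_Mg(\omega_0,\ldots,\omega_n)=\frac{g(1,\ldots,1)}{n+1}\prod_{i=1}^n(q^i-1).$$
\end{prop}

\begin{proof}
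All flats are modular, and $|E_j|=q^j$. For a nonempty $B\subseteq\bZ/(n+1)$, let $f(B)$ be the $q$-multinomial coefficient whose parts are the cyclic gaps of $B$. Then $f$ is invariant under translation, and $f_A=f(A\cup\{0\})$.

Fix $\bk$, read its indices modulo $n+1$, and let $\bk^{(b)}=(k_b,\ldots,k_{b+n})$. The numbers $y_a=\sum_{0\le i<a}\big(k_i-\frac n{n+1}\big)$ depend only on $a$ modulo $n+1$. They are distinct, since $y_a\equiv\frac a{n+1}$ modulo $1$. For $a\in[n]$, we have $a\in D(\bk^{(b)})$ exactly when $y_{b+a}>y_b$. So the sets $B=b+(A\cup\{0\})$ with $A\subseteq D(\bk^{(b)})$ are the sets on which $y$ attains its minimum at $b$. Therefore
$$\sum_{b}u(\bk^{(b)})=\sum_{B\ne\emptyset}(-1)^{n+1-|B|}f(B).$$
The right side is a number $K$ independent of $\bk$. Averaging Proposition \ref{prop:sym} over rotations gives $\int_Mg=K\,g(1,\ldots,1)/(n+1)$. For the elementary symmetric polynomial of degree $n$, this says $K=\int_M\omega_1\cdots\omega_n$. Now apply \eqref{eq:ones}.
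\end{proof}

There are $\binom{2n}n=(n+1)C_n$ compositions $\bk$, so the total degree is $C_n\prod(q^i-1)$. This completes the proof of Theorem \ref{thm:main-2}. Taking $g=(t_0+\cdots+t_n)^n$ shows in the same way that the degree under the Segre embedding is $(n+1)^{n-1}\prod(q^i-1)$. The first factor is the number of all parking functions of size $n$.

\begin{remark}
For any matroid, Theorem \ref{thm:filters} shows that $\sum g_\bk u(\bk)$ is the degree of $g$ evaluated on the classes of the filters $\{F:\rk F\ge a\}$, for $1\le a\le n+1$. For an arrangement these are Chern roots of $\Omega^1_W(\log)\oplus\cO$ \cite{BEST}. So the total degree in Theorem \ref{thm:main-2} is a Segre number of the logarithmic cotangent bundle. Chern numbers of matroids are studied in \cite{Ma,CL}, and the former treats finite projective planes. Proposition \ref{prop:PG} is a counterpart of the Hirzebruch proportionality theorem for $p$-adic ball quotients \cite{Ku}.
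\end{remark}

\subsection{A product formula for $\Mbar_{0,n+3}$}

For the Keel--Tevelev embedding, all the numbers in \eqref{eq:main} can be read from a single product. Below, $\frac1{t_j-t_i}$ stands for $\sum_{l\ge0}t_i^lt_j^{-l-1}$ when $i<j$.

\begin{prop}\label{prop:braid}
In the setting of Example \ref{ex:braid}, and for $|\bk|\le n$, the rank of $V_1^{k_1}\cdots V_n^{k_n}$ is the coefficient of $t_1^{-k_1}\cdots t_n^{-k_n}$ in
$$\prod_{j=1}^n\Big(1+\frac1{t_j}+\sum_{i=1}^{j-1}\frac1{t_j-t_i}\Big).$$
For $0\le d\le n$, the sum of these ranks over $|\bk|=d$ is $\binom{n+d}{2d}(2d-1)!!$.
\end{prop}

\begin{proof}
By Theorem \ref{thm:main-1}, the rank is $\int_{\Mbar_{0,n+3}}\Psi\prod\omega_j^{k_j}$, where $\Psi=\sum_{e\ge0}\psi_\infty^e$. Let $\pi:\Mbar_{0,j+3}\to\Mbar_{0,j+2}$ forget the last point, whose $\psi$ class is $\omega_j$. We use the standard identities \cite{AC}
$$\pi_*\psi_\infty^{e+1}=\psi_\infty^{e},\qquad \omega_j\psi_\infty=\omega_j\pi^*\psi_\infty,\qquad \pi_*\omega_j^{l+1}=\kappa_l,\qquad \kappa_l=\pi^*\kappa_l+\omega_j^l.$$
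They give $\pi_*\Psi=\Psi$ and $\pi_*(\Psi\omega_j^{l+1})=\Psi\kappa_l$. On $\Mbar_{0,j+2}$ we have $\kappa_0=j$, and $\kappa_l=\sum_{i=1}^{j-1}\omega_i^l$ for $l>0$. So pushing forward $\Psi$ times a polynomial in $\omega_1,\ldots,\omega_j$ amounts to multiplying the polynomial by the $j$-th factor above and taking the constant term in $t_j$. Doing this for $j=n,\ldots,1$ proves the first statement.

Let $\tau_d^{(j)}$ be the complete homogeneous polynomial of degree $d$ in $\omega_1,\ldots,\omega_j$. Newton's identity gives
$$\pi_*\big(\Psi\tau_d^{(j)}\big)=\Psi\Big(\tau_d^{(j-1)}+\sum_{l\ge0}\kappa_l\,\tau_{d-1-l}^{(j-1)}\Big)=\Psi\Big(\tau_d^{(j-1)}+(j+d-1)\,\tau_{d-1}^{(j-1)}\Big).$$
Thus $N(n,d)=\int\Psi\tau_d^{(n)}$ satisfies $N(n,d)=N(n-1,d)+(n+d-1)N(n-1,d-1)$. Also $N(0,0)=1$, and $N(0,d)=0$ for $d\ne0$. The number of matchings with $d$ edges on $n+d$ points satisfies the same recursion and initial conditions, and it equals $\binom{n+d}{2d}(2d-1)!!$.
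\end{proof}

By \eqref{eq:hilb}, the product encodes the full multigraded Hilbert polynomial of $\Mbar_{0,n+3}$. The case $d=n$ of the second statement is the total degree $(2n-1)!!$ of \cite{CGM}.

\begin{thebibliography}{99}\small

\bibitem{AC} E. Arbarello and M. Cornalba, \emph{Combinatorial and algebro-geometric cohomology classes on the moduli spaces of curves}, J. Algebraic Geom. 5 (1996).

\bibitem{BES} S. Backman, C. Eur and C. Simpson, \emph{Simplicial generation of Chow rings of matroids}, J. Eur. Math. Soc. 26 (2024).

\bibitem{BEST} A. Berget, C. Eur, H. Spink and D. Tseng, \emph{Tautological classes of matroids}, Invent. Math. 233 (2023).

\bibitem{BF} A. Berget and A. Fink, \emph{The external activity complex of a pair of matroids}, arXiv:2412.11759.

\bibitem{Bj} A. Bj\"orner, \emph{The homology and shellability of matroids and geometric lattices}, in Matroid Applications, Cambridge Univ. Press, 1992.

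\bibitem{BW} A. Bj\"orner and J. Walker, \emph{A homotopy complementation formula for partially ordered sets}, European J. Combin. 4 (1983).

\bibitem{BZ} A. Bj\"orner and G. Ziegler, \emph{Broken circuit complexes: factorizations and generalizations}, J. Combin. Theory Ser. B 51 (1991).

\bibitem{BHMPW} T. Braden, J. Huh, J. Matherne, N. Proudfoot and B. Wang, \emph{A semi-small decomposition of the Chow ring of a matroid}, Adv. Math. 409 (2022).

\bibitem{BELL} J. Brakensiek, C. Eur, M. Larson and S. Li, \emph{Kapranov degrees}, arXiv:2308.12285.

\bibitem{CGM} R. Cavalieri, M. Gillespie and L. Monin, \emph{Projective embeddings of $\Mbar_{0,n}$ and parking functions}, J. Combin. Theory Ser. A 182 (2021), 105471.

\bibitem{CL} R. Cheng and W. Lin, \emph{Inequalities for Chow polynomials and Chern numbers of matroids}, arXiv:2603.21680.

\bibitem{CDG} O. Clarke, S. Dewar, M. Gallet, G. Grasegger, D. Green Tripp and B. Smith, \emph{Counting fibres of the Hadamard product using Bergman fans}, arXiv:2511.22646.

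\bibitem{DP} C. De Concini and C. Procesi, \emph{Wonderful models of subspace arrangements}, Selecta Math. 1 (1995).

\bibitem{FY} E. Feichtner and S. Yuzvinsky, \emph{Chow rings of toric varieties defined by atomic lattices}, Invent. Math. 155 (2004).

\bibitem{GGL1} M. Gillespie, S. Griffin and J. Levinson, \emph{Lazy tournaments and multidegrees of a projective embedding of $\Mbar_{0,n}$}, arXiv:2108.00050.

\bibitem{GGL2} M. Gillespie, S. Griffin and J. Levinson, \emph{Degenerations and multiplicity-free formulas for products of $\psi$ and $\omega$ classes on $\Mbar_{0,n}$}, arXiv:2201.07416.

\bibitem{GGL3} M. Gillespie, S. Griffin and J. Levinson, \emph{A proof of a conjecture by Monin and Rana on equations defining $\Mbar_{0,n}$}, arXiv:2209.06688.

\bibitem{GLRS} S. Griffin, J. Levinson, R. Ramadas and R. Silversmith, \emph{Degenerations in tropical compactifications and tropical intersection theory of $\Mbar_{0,n}$}, arXiv:2604.15511.

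\bibitem{HK} J. Huh and E. Katz, \emph{Log-concavity of characteristic polynomials and the Bergman fan of matroids}, Math. Ann. 354 (2012).

\bibitem{KT} S. Keel and J. Tevelev, \emph{Equations for $\Mbar_{0,n}$}, Internat. J. Math. 20 (2009).

\bibitem{KW} A. Konheim and B. Weiss, \emph{An occupancy discipline and applications}, SIAM J. Appl. Math. 14 (1966).

\bibitem{Ku} A. Kurihara, \emph{Construction of $p$-adic unit balls and the Hirzebruch proportionality}, Amer. J. Math. 102 (1980).

\bibitem{LLPP} M. Larson, S. Li, S. Payne and N. Proudfoot, \emph{$K$-rings of wonderful varieties and matroids}, arXiv:2210.03169.

\bibitem{Li} S. Li, \emph{Magic positivity of Snapper polynomials for matroids}, arXiv:2609.24917.

\bibitem{Ma} E. Mannino, \emph{Chern numbers of matroids}, arXiv:2310.01956.

\bibitem{MR} L. Monin and J. Rana, \emph{Equations of $\Mbar_{0,n}$}, in Combinatorial Algebraic Geometry, Fields Inst. Commun. 80, 2017.

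\bibitem{OS} P. Orlik and L. Solomon, \emph{Combinatorics and topology of complements of hyperplanes}, Invent. Math. 56 (1980).

\bibitem{Po} A. Postnikov, \emph{Permutohedra, associahedra, and beyond}, Int. Math. Res. Not. (2009).

\bibitem{RS} B. Reinke and R. Silversmith, \emph{Stable curves and chromatic polynomials}, preprint, 2024.

\bibitem{vdW} B. L. van der Waerden, \emph{On varieties in multiple-projective spaces}, Indag. Math. 40 (1978).

\end{thebibliography}

\end{document}
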